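\documentclass[aip,cha,reprint]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\title{A trace formula for the clustering coefficient of flow networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cyclic clustering coefficient of a flow network is known to be nonzero near periodic orbits whose period is three times the integration time. We determine its value. As the box size tends to zero, the coefficient, summed over nodes and where necessary integrated over a time parameter, converges after rescaling to an explicit integral over closed trajectories. No noise is added and the grid is not randomized. For steady flows this gives the height, shape and area of the peaks of the clustering spectrum. A variant that also uses only the unweighted network has peaks of area $T/(3|\det(I-M^r)|)$ at the $r$th repetition of an orbit with period $T$ and stability matrix $M$, for $r$ not divisible by three. In three dimensions, three such peaks determine the Floquet multipliers. The same theorem covers periodic flows and a temporal clustering coefficient for aperiodic ones. It requires an arithmetic condition on the grid, which we show to be generic and not removable. We verify it for the steady double gyre on the usual square grid, and for the Lorenz system on almost every grid of parallelepipeds.
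\end{abstract}

\maketitle

\begin{quotation}
Dividing a fluid into boxes, and linking those that exchange material, turns a flow into a directed graph. The triangles of this graph gather around periodic orbits. Their number seems to be an accident of the discretization, since they live at the scale of a single box however fine the grid is. We prove that the accidents average out along an orbit. What remains is a law of the same type as the trace formulas of periodic orbit theory, so that counting triangles measures the stability of an orbit as well as its position and period.
\end{quotation}

\section{Introduction}
\label{sec:intro}

A flow network is the graph of Ulam's discretization\cite{ulam} of the transfer operator, and several of its standard descriptors have a dynamical meaning. Degrees, for instance, reflect finite-time stretching.\cite{sergiacomi2015} Rodr\'{\i}guez-M\'endez, Ser-Giacomi and Hern\'andez-Garc\'{\i}a\cite{source} argued, and showed numerically, that the cyclic clustering coefficient of a network with integration time $\tau$ marks the orbits of period $3\tau$. They proposed its mean as a spectrum in $\tau$, and left weighted and temporal versions for future work. In that paper and in its extension to open flows,\cite{open} the interpretation rests on whether the coefficient vanishes. The localization of periodic points by the cycles of such graphs is also established rigorously in Osipenko's theory of symbolic images.\cite{osipenko} Analytical estimates of clustering exist for recurrence networks\cite{donner} and networks of trajectories,\cite{banisch} which are different, undirected graphs. To our knowledge there is no formula for the clustering coefficient of a flow network.

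The natural candidate comes from the trace formulas of Atiyah and Bott\cite{atiyah} and Guillemin,\cite{guillemin} used in periodic orbit theory,\cite{eckhardt} which weight an orbit by $1/|\det(I-M)|$. These weights survive the addition of weak noise,\cite{noise} and Gaspard\cite{gaspard} showed that noise broadens the peaks of a flow by phase diffusion. A grid, however, is not a noise. Its effect depends on where each point of the orbit falls within its box, and this dependence does not decay with the box size. We will see that it can change the weight of an orbit.

We prove a trace formula for fixed grids by showing that these positions become independent and uniform as one moves along a closed trajectory. A related equidistribution is known for the roundoff errors of discretized linear maps.\cite{vladimirov,guiheneuf} A second ingredient is that the degrees in the denominator of the clustering coefficient can be integrated exactly. The result applies to the coefficient of Ref.~\onlinecite{source} as defined there, and to the weighted and temporal versions.

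Section \ref{sec:net} defines the networks. Section \ref{sec:main} states and proves the formula and examines its hypothesis on the grid. Section \ref{sec:app} evaluates it for steady planar, periodic, steady three-dimensional and aperiodic flows. Extensions and conclusions follow in Sects.~\ref{sec:ext} and \ref{sec:concl}.

\section{Flow networks and their triangles}
\label{sec:net}

Let $v(x,t)$ be a $C^1$ velocity field on $\R^d$ whose trajectories exist for all times. It need not be incompressible. Its flow map from $t_0$ to $t_0+\tau$ is $\Phi_{t_0}^\tau$, written $\phi^\tau$ in the steady case. Let $Q=(-\frac12,\frac12)^d$. The nodes are the boxes $B_i=c_i+hQ$, with centers in a translate of $h\Z^d$. The translate is arbitrary and may depend on $h$. Other box shapes are handled by a change of coordinates. Our statements are local, so they also apply to a bounded domain that contains the trajectories considered in its interior.

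To treat all cases together we allow a different map on each side of a triangle. Let $F_0,F_1,F_2$ be diffeomorphisms of $\R^d$ that depend on a parameter $\lambda\in\R^\ell$ and on $h$, and are jointly $C^1$ in $(x,\lambda,h)$, including at $h=0$. The parameter is the quantity being scanned, such as $\tau$ or $t_0$. If $\ell=0$, integrals over $\lambda$ are omitted. The dependence on $h$ will only serve to resolve the shape of a peak. Put
\begin{equation}
\mP^{(j)}_{il}=h^{-d}\,\vol\big(B_i\cap F_j^{-1}B_l\big).
\end{equation}
Let $\mA^{(j)}_{il}=1$ if $\mP^{(j)}_{il}>0$ and $i\ne l$, and $\mA^{(j)}_{il}=0$ otherwise. Let $\mR^{(j)}$ be $\mA^{(j)}$ with each nonzero row divided by its sum. We study four statistics of a node:
\begin{align}
N_i&=(\mA^{(0)}\mA^{(1)}\mA^{(2)})_{ii}, &
C_i&=\frac{N_i}{k_i^{OUT}k_i^{IN}-k_i^B},\nonumber\\
R_i&=(\mR^{(0)}\mR^{(1)}\mR^{(2)})_{ii}, &
W_i&=(\mP^{(0)}\mP^{(1)}\mP^{(2)})_{ii}.
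\end{align}
Here $k_i^{OUT}=\sum_l\mA^{(0)}_{il}$, $k_i^{IN}=\sum_l\mA^{(2)}_{li}$ and $k_i^B=\sum_l\mA^{(0)}_{il}\mA^{(2)}_{li}$. We set $C_i=0$ if its denominator vanishes, so that $0\le C_i\le1$.

When the three maps coincide, $N_i$ counts cyclic triangles and $C_i$ is the cyclic clustering coefficient of Fagiolo\cite{fagiolo} used in Ref.~\onlinecite{source}. The statistics $R_i$ and $W_i$ are three-step return probabilities on the unweighted and the weighted network. The letter $S$ will stand for any of $C,N,R,W$.

\section{Clustering coefficient and closed trajectories}
\label{sec:main}

\subsection{The trace formula}

Write $\zeta=(x,\lambda)$ and
\[
G(\zeta,h)=F_2\circ F_1\circ F_0(x)-x .
\]
At $h=0$ define $x_0=x$, $x_1=F_0(x_0)$, $x_2=F_1(x_1)$, the Jacobian matrices $D_j=\partial_xF_j(x_j)$, and $g=\partial_hG$. All are functions of $\zeta$. We write $DG$ for the derivative of $G$ in $\zeta$ at $h=0$. In an open set $\Omega\subset\R^{d+\ell}$, the closed trajectories form the set
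\[
\Gamma=\{\zeta\in\Omega: G(\zeta,0)=0\}.
\]
We assume the following.
\begin{itemize}
\item[(H1)] $\Gamma$ is a $C^1$ submanifold of dimension $\ell+q$, with tangent spaces $\ker DG$.
\item[(H2)] On $\Gamma$ the points $x_0,x_1,x_2$ are distinct.
\item[(H3)] For each nonzero $n=(n_0,n_1,n_2)\in\Z^{3d}$, the restriction of $\sum_jn_j\cdot x_j$ to $\Gamma$ has nonzero differential almost everywhere.
\end{itemize}
Condition (H1) is the usual clean intersection hypothesis of trace formulas.\cite{duistermaat} It implies that the range $V$ of $DG$ has codimension $q$. We let $J$ be the product of the nonzero singular values of $DG$. Only (H3) involves the grid.

For an invertible matrix $D$ let $K_D=Q+DQ$, an open, symmetric, convex set. The volume formula for zonotopes\cite{shephard} sums the absolute determinants of all $d$-tuples of generators, here the columns of $I$ and $D$. It gives
\begin{equation}
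\kappa(D):=\vol\,K_D=\sum_{|\alpha|=|\beta|}|\det D_{\alpha\beta}| ,
\end{equation}
the sum of the absolute values of all square minors of $D$, the empty minor counting as 1. Define four even functions of $e\in\R^d$, which vanish outside $K_D$ and on $K_D$ equal
\begin{align*}
a_D(e)&=1,\\
p_D(e)&=\vol\{u\in Q: Du-e\in Q\},\\
o_D(e)&=1/\#\big((e+\Z^d)\cap K_D\big),\\
\iota_D(e)&=1/\#\big((e+D\Z^d)\cap K_D\big).
\end{align*}
Their integrals are $\kappa(D)$, $1$, $1$ and $|\det D|$. Indeed, $p_D$ is the density of $Du-u'$ for independent uniform $u,u'\in Q$. Since $K_D\supset Q$, the sum of $o_D$ over almost every coset of $\Z^d$ is 1, so its integral is the volume of a cell of $\Z^d$. Since $K_D\supset DQ$, the same argument applies to $\iota_D$ and $D\Z^d$.

To each statistic we assign three kernels, and the product $m^S$ of their integrals:
\begin{equation}
\begin{array}{c|c|c}
S&(w_0,w_1,w_2)&m^S\\ \hline
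C&(o_{D_0},a_{D_1},\iota_{D_2})&\kappa(D_1)\,|\det D_2|\\
N&(a_{D_0},a_{D_1},a_{D_2})&\kappa(D_0)\kappa(D_1)\kappa(D_2)\\
R&(o_{D_0},o_{D_1},o_{D_2})&1\\
W&(p_{D_0},p_{D_1},p_{D_2})&1
\end{array}
\label{table}
\end{equation}
Finally, let
\begin{multline}
\rho^S(y)=\iint w_0(e_0)\,w_1(e_1)\\
\times w_2(y-D_2D_1e_0-D_2e_1)\,de_0\,de_1 .
\label{rho}
\end{multline}
It depends on $\zeta$ through the $D_j$, and its integral is $m^S$.

\begin{theorem}
\label{thm}
Assume (H1)--(H3), and let $f$ be continuous with compact support in $\Omega$. Then, for $S=C,N,R,W$,
\begin{multline}
\lim_{h\to0}h^q\int\sum_if(c_i,\lambda)\,S_i\,d\lambda\\
=\int_\Gamma\frac{f}{J}\Big(\int_V\rho^S(y-g)\,dy\Big)\,d\vol .
\label{main}
\end{multline}
If $q=0$, the inner integral equals $m^S$. Moreover, every $(c_i,\lambda)$ in the support of $f$ with $S_i\neq0$ lies within $O(h)$ of $\Gamma$.
\end{theorem}

The case $q=1$ also has a simple form. Then $V=\xi_0^\perp$ for a vector $\xi_0$ fixed by $(D_2D_1D_0)^T$. Put $\xi_2=D_2^T\xi_0$ and $\xi_1=D_1^T\xi_2$, so that $\xi_0=D_0^T\xi_1$. Let $\Lambda^S$ be the continuous density of
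\[
\xi_1\cdot e_0+\xi_2\cdot e_1+\xi_0\cdot e_2
\]
under the measure $\prod_jw_j(e_j)\,de_j$. It is even and has integral $m^S$, and Eq.~(\ref{rho}) gives
\begin{equation}
\int_V\rho^S(y-g)\,dy=|\xi_0|\,\Lambda^S(\xi_0\cdot g).
\label{slice}
\end{equation}
For $S=W$ we can write $e_j=D_ju_j-u_j'$, and then $\xi_{j+1}\cdot e_j=\xi_j\cdot u_j-\xi_{j+1}\cdot u_j'$, with indices modulo 3. Thus $\Lambda^W$ is the spline with Fourier transform
\begin{equation}
\widehat{\Lambda}^W(\omega)=\prod_{j=0}^2\prod_{\alpha=1}^d
\left(\frac{\sin(\omega\xi_{j,\alpha}/2)}{\omega\xi_{j,\alpha}/2}\right)^2,
\label{spline}
\end{equation}
and its variance is $\frac16\sum_j|\xi_j|^2$.

\subsection{Proof of the formula}

For a triple of points $c=(c_0,c_1,c_2)\in\R^{3d}$, define the mismatches
\[
e_j=\big(c_{j+1}-F_j(c_j)\big)/h,\qquad c_3=c_0 .
\]
In this subsection the subscript of $c_j$ labels the vertex of the triple. For a continuous function $\Psi(\zeta;e_0,e_1,e_2)$ with compact support in $\Omega\times\R^{3d}$, let $\Psi_h(c,\lambda)$ be its value at $\zeta=(c_0,\lambda)$ and at these mismatches. Let $L(\Psi)$ be the right side of Eq.~(\ref{main}), with $\Psi$ in place of the product $fw_0w_1w_2$.

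\emph{Step 1: oscillatory integrals.} We claim that for $n\in\Z^{3d}$
\begin{equation}
h^{q-3d}\!\iint\Psi_h\,e^{2\pi i n\cdot c/h}\,dc\,d\lambda\to
\begin{cases}L(\Psi),&n=0,\\0,&n\ne0.\end{cases}
\label{osc}
\end{equation}
Use $(e_0,e_1)$ as variables in place of $(c_1,c_2)$, with Jacobian $h^{2d}$. Expanding $F_1$ and $F_2$ to first order gives, uniformly for bounded $\zeta,e_0,e_1$,
\begin{equation}
e_2=-G(\zeta,0)/h-g-D_2D_1e_0-D_2e_1+o(1).
\label{closing}
\end{equation}
So $G(\zeta,0)=O(h)$ wherever $\Psi_h\ne0$. By a partition of unity we may therefore assume that $\Psi$ is supported near one point of $\Gamma$.

Let $E$ be the normal space to $\Gamma$ at that point, of dimension $d-q$. Write $\Gamma$ as a graph $\zeta(t)$ over its tangent space, and use the coordinates $\zeta=\zeta(t)+h\nu$ with $\nu\in E$. The Jacobian is $h^{d-q}$, so all powers of $h$ in Eq.~(\ref{osc}) cancel. By (H1), $DG$ is injective on $E$. In a small enough neighborhood, $|G(\zeta,0)|$ is thus at least a positive constant times $h|\nu|$. Hence $\nu$ is bounded on the support of $\Psi_h$, and uniformly there
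\begin{align*}
G(\zeta,0)/h&=DG(\zeta(t))\,\nu+o(1),\\
c_j/h&=x_j(\zeta(t))/h+y_j+o(1),
\end{align*}
where $y_j$ is a continuous function of $(t,\nu,e_0,e_1)$ independent of $h$. After integration over $\nu,e_0,e_1$, the left side of Eq.~(\ref{osc}) becomes
\[
\int b_n(t)\,e^{2\pi i\theta_n(t)/h}\,dt+o(1),
\]
where $\theta_n=\sum_jn_j\cdot x_j(\zeta(t))$, and $b_n$ is continuous, compactly supported and independent of $h$.

Let $n\ne0$. By (H3), $\theta_n$ can be used as a coordinate near almost every $t$. The image of the measure $b_n\,dt$ under $\theta_n$ therefore has an integrable density, and the Riemann--Lebesgue lemma gives the limit 0.

For $n=0$, substitute $y=-DG\,\nu\in V$. The Jacobian of $DG$ on $E$ is $J\chi$, where $\chi$ is the Jacobian of the orthogonal projection from $E$ to the normal space at $\zeta(t)$. The projection between the two tangent spaces has the same Jacobian, so $dt=\chi\,d\vol$. Hence $\int b_0\,dt=L(\Psi)$, which proves Eq.~(\ref{osc}).

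\emph{Step 2: lattice sums.} We claim that
\begin{equation}
h^q\int\sum_c\Psi_h(c,\lambda)\,d\lambda\to L(\Psi),
\label{lattice}
\end{equation}
where $c$ runs over triples of box centers. Let $\Theta$ be continuous and $\Z^{3d}$-periodic with mean 1. Approximating it uniformly by trigonometric polynomials, and applying Eq.~(\ref{osc}) to $\Psi$ and $|\Psi|$, we get
\begin{equation}
h^{q-3d}\iint\Psi_h\,\Theta(c/h-\beta_h)\,dc\,d\lambda\to L(\Psi)
\label{periodic}
\end{equation}
for any shifts $\beta_h$. The shifts only multiply the Fourier coefficients by phases.

Take for $\Theta$ the periodization of a continuous probability density supported in $|u|<\delta$, and let $\beta_h$ be the offset of the grid in units of $h$. The left side of Eq.~(\ref{periodic}) is then that of Eq.~(\ref{lattice}), with each $\Psi_h(c,\lambda)$ replaced by an average of $\Psi_h(c+hu,\lambda)$. This displacement moves the arguments of $\Psi$ by $O(\delta)$. Choose a continuous, compactly supported $\widetilde\Psi\ge0$ equal to 1 near the support of $\Psi$. By uniform continuity,
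\[
|\Psi_h(c,\lambda)-\Psi_h(c+hu,\lambda)|\le\eta(\delta)\,\widetilde\Psi_h(c+hu,\lambda),
\]
with $\eta(\delta)\to0$ as $\delta\to0$. By Eq.~(\ref{periodic}) for $\widetilde\Psi$, the two left sides differ by at most $\eta(\delta)(L(\widetilde\Psi)+o(1))$. Letting $h\to0$ and then $\delta\to0$ proves Eq.~(\ref{lattice}).

\emph{Step 3: links and degrees.} We may assume $f\ge0$. A linked triple has bounded mismatches. Consider any triple with bounded mismatches and with $(c_0,\lambda)$ in the support of $f$. By Step 1, $(c_0,\lambda)$ is within $O(h)$ of $\Gamma$, which is the last claim of the theorem. By (H2), the three boxes and their relevant neighbors lie near three distinct points. For small $h$, deleting self-loops therefore has no effect, and $k^B=0$ at $c_0$. So each statistic is a sum over triples of a product of three link weights. For $C$ these are $\mA^{(0)}/k^{OUT}$, $\mA^{(1)}$ and $\mA^{(2)}/k^{IN}$.

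Consider one side, from a center $c$ to a center $c'$. Let $F,D,e$ be its map, matrix and mismatch, and put $K=K_D$. For $u\in Q$,
\[
F(c+hu)=c'+h\,(Du-e+o(1)),
\]
uniformly. Hence the entry of $\mP$ is $p_D(e)+o(1)$.

Fix $0<\epsilon<\frac12$ and let $h$ be small. If the link exists, then $e\in(1+\epsilon)K$. Conversely, if $e\in(1-\epsilon)K$, then $e=Du-u'$ with $u,u'\in(1-\epsilon)Q$. So $F(c+hu)$ lies in the open box at $c'$, and the link exists. Choose $a^\pm$, continuous in $(e,D)$, with
\[
1_{(1-2\epsilon)K}\le a^-\le1_{(1-\epsilon)K},\quad
1_{(1+\epsilon)K}\le a^+\le1_{(1+2\epsilon)K}.
\]
The entry of $\mA$ lies between $a^-(e)$ and $a^+(e)$.

The out-neighbors of $c$ and the in-neighbors of $c'$ have the form $c'+hm$ and $c+hm$, with $m\in\Z^d$ bounded. Their mismatches are $e+m$ and $e-Dm+o(1)$. Applying the same bounds to them, we see that the link divided by the out-degree of $c$, or by the in-degree of $c'$, lies between the respective functions
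\begin{align*}
o^\pm(e)&=a^\pm(e)\Big/\max\Big\{1,\sum_ma^\mp(e+m)\Big\},\\
\iota^\pm(e)&=a^\pm(e)\Big/\max\Big\{1,\sum_ma^\mp(e-Dm)\Big\}.
\end{align*}
The entry of $\mP$ lies between $p^\pm=\max\{0,p_D\pm\epsilon a^+\}$.

Each link weight is thus enclosed between continuous nonnegative kernels $w_j^\pm$. By Eq.~(\ref{lattice}), the lower and upper limits of the left side of Eq.~(\ref{main}) lie between the two numbers $L(fw_0^\pm w_1^\pm w_2^\pm)$. As $\epsilon\to0$, the $w_j^\pm$ stay bounded, have uniformly bounded supports, and tend to $w_j$ almost everywhere, because $\partial K$ is a null set. Since $D_2$ is invertible, the integrand of Eq.~(\ref{rho}) converges for almost every $(e_0,e_1)$, for \emph{every} $y$. Dominated convergence shows that both bounds tend to the right side of Eq.~(\ref{main}). \hfill$\square$

\subsection{The condition on the grid}
\label{sec:grid}

For steady and periodic flows, $\Gamma$ is parametrized by time along a trajectory $x(t)$ that has period $3\tau$ but not $\tau$. Then (H3) says that, for every nonzero $n\in\Z^{3d}$,
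\begin{equation}
\sum_{j=0}^2n_j\cdot\dot x(t+j\tau)\ne0\quad\text{for almost every }t .
\label{NA}
\end{equation}

\begin{proposition}
\label{generic}
(i) Assume (H1) and (H2). Suppose that each $x_j$ stays in a fixed ball and has nonzero differential almost everywhere on $\Gamma$. Let $\eta$ be a smooth cutoff equal to 1 near that ball. Then (H3) holds in the coordinates $x+\eta(x)\Pi(x)$ for almost every small polynomial map $\Pi$ of degree at most 5.

(ii) Let $x(t)$ be analytic, with period $3\tau$ but not $\tau$. If the centroid $\frac13\sum_jx(t+j\tau)$ is not constant, then Eq.~(\ref{NA}) holds in the coordinates $Hx$ for almost every invertible matrix $H$.
\end{proposition}

\begin{proof}
(i) Fix $n\ne0$ and $j$ with $n_j\ne0$. At almost every point of $\Gamma$ there is a tangent vector $u$ with $dx_j(u)\ne0$. The derivative to be tested is
\[
\sum_ln_l\cdot(I+D\Pi(x_l))\,dx_l(u),
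\]
an affine function of $\Pi$. It is not constant: the polynomial $B(x-x_j)\prod_{l\ne j}|x-x_l|^2$, with $B$ any matrix, has arbitrary derivative at $x_j$ and zero derivative at the other two points. So it vanishes only for a null set of $\Pi$. Fubini's theorem and a countable union over $n$ finish the proof.

(ii) By analyticity, failure for a given $n$ means $\sum_jn_j\cdot H\dot x(t+j\tau)\equiv0$. This confines $H$ to a proper linear subspace, unless the matrix $\sum_jn_j\,\dot x(t+j\tau)^T$ vanishes identically. In that case $\sum_jm_j\dot x(t+j\tau)\equiv0$ for integers $m_j$, not all zero. Since $\tau$ is not a period of $x$, the Fourier series of $\dot x$ has a nonzero harmonic of order $l$ not divisible by 3. With $\varpi=e^{2\pi i/3}$ we get $m_0+m_1\varpi^l+m_2\varpi^{2l}=0$. So $m_0=m_1=m_2$, and the centroid is constant.
\end{proof}

The theorem is false without (H3). In one dimension let $\dot x=\dot u(t)-\beta(x-u(t))$ with $\beta>0$. Take $u$ smooth and $3\tau$-periodic, with $u(t+j\tau)=t+j$ for $j=0,1,2$ and $t$ in a short interval. Let $\lambda=t_0$ range over that interval, let $F_j=\Phi^\tau_{t_0+j\tau}$, and put $\mu=e^{-\beta\tau}$. Then (H1) and (H2) hold with $q=0$, and Eq.~(\ref{main}) would give the value $1/(1-\mu^3)$ for the average of $\sum_iW_i$ over $t_0$.

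If $1/h$ is an integer, however, the three matrices are translates of the matrix of the contraction by $\mu$ about $t_0$. All its links other than self-loops point towards $t_0$, so only diagonal entries contribute to the trace. The box containing $t_0$ has diagonal entry 1. A box at distance $hy$ from $t_0$ has diagonal entry $\max\{0,1-y(1-\mu)/\mu\}$. The average therefore tends to
\[
1+2\int_0^{\mu/(1-\mu)}\!\Big(1-\frac{1-\mu}{\mu}\,y\Big)^3dy=1+\frac{\mu}{2(1-\mu)} .
\]
This equals $1/(1-\mu^3)$ only if $\mu^2=1+\mu$, which is impossible for $0<\mu<1$. The same computation with a $\tau$-periodic $u$ shows that the formula can fail for trajectories of period $\tau$.

\section{Application to classes of flows}
\label{sec:app}

Below, $\sum'_i$ denotes the sum over a fixed small neighborhood of the trajectory considered.

\subsection{Steady planar flows}

Let $v=(-\psi_y,\psi_x)$, and let $\gamma$ be a closed streamline of minimal period $T$. Suppose that $T'=dT/d\psi\ne0$ on $\gamma$, and that $3\tau=rT$ with $r$ not divisible by 3. Take $F_j=\phi^\tau$ and $\ell=0$. Near $\gamma$ we have $\Gamma=\gamma$. Differentiating $\phi^{rT(\psi(x))}(x)=x$ gives
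\[
DG=-rT'\,v\,(\nabla\psi)^T .
\]
So (H1) holds with $q=1$, $\xi_j=\nabla\psi(x_j)$ and $J=r|T'||v|^2$. Also $d\vol=|v|\,dt$ and $|\nabla\psi|=|v|$. Under condition (\ref{NA}), Eqs.~(\ref{main}) and (\ref{slice}) give
\begin{equation}
\lim_{h\to0}h\,{\sum_i}'S_i=\frac1{r|T'|}\int_0^T\Lambda^S_t(0)\,dt>0,
\label{planar}
\end{equation}
where $\Lambda_t^S$ is computed at $x_0=x(t)$. No average over $\tau$ is needed.

We now verify the hypotheses for the steady double gyre, $\psi=A\sin\pi x\,\sin\pi y$ on $[0,2]\times[0,1]$, with the square grid used in Ref.~\onlinecite{source}. By reflection it suffices to treat the left gyre. With $X=\pi(x-\frac12)$, $Y=\pi(y-\frac12)$ and $\omega_0=\pi^2A$, the equations are
\[
\dot X=\omega_0\cos X\sin Y,\qquad \dot Y=-\omega_0\sin X\cos Y .
\]
Their solution in Jacobi functions of modulus $k=(1-\psi^2/A^2)^{1/2}$ is $\sin X=k\,\mathrm{sn}(\omega_0t)$, with
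\[
\dot X=\omega_0k\,\mathrm{cn}(\omega_0t),\qquad \dot Y(t)=\dot X(t+T/4).
\]
Here $T=4\mathsf K(k)/\omega_0$, with $\mathsf K$ the complete elliptic integral. Since $\mathsf K'(k)>0$, we have $T'\ne0$, and $T$ increases from $T_0=2\pi/\omega_0$ to infinity.

All odd harmonics of $\mathrm{cn}$ are nonzero.\cite{dlmf} If Eq.~(\ref{NA}) fails for some $n$, the sum vanishes identically, by analyticity. Its $l$th harmonic gives
\[
P_1(\varpi^{rl})+i^lP_2(\varpi^{rl})=0\qquad(l\text{ odd}),
\]
where $P_\alpha(w)=\sum_jn_{j,\alpha}w^j$. Replacing $l$ by $l+6$ changes only the sign of $i^l$, so both terms vanish. Taking $l=1,3,5$ gives three distinct roots of each $P_\alpha$, whose degree is at most 2. Hence $n=0$, and Eq.~(\ref{planar}) holds for every closed streamline.

This also gives the mean clustering of the whole network. Let $T_0/3<\tau<T_0$ and $\tau\ne2T_0/3$, which includes the values $\tau=3,4,5$ shown in Ref.~\onlinecite{source} for $A=0.1$. The fixed points of $\phi^{3\tau}$ are the equilibria and the streamlines with $rT=3\tau$, $r\in\{1,2\}$. The equilibria are nondegenerate fixed points. By Eq.~(\ref{closing}), only $O(1)$ nodes near them have $C_i\ne0$. As there are $2/h^2$ nodes,
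\begin{equation}
\langle C\rangle=\frac h2\sum_\gamma\frac1{r|T'|}\int_0^T\Lambda^C_t(0)\,dt+o(h),
\end{equation}
where the sum is over those streamlines in both gyres.

\subsection{Periodic flows}
\label{sec:periodic}

Let $v$ have period $\tau$ in time, and take $\lambda=t_0$ and $F_j=\Phi_{t_0}^\tau$. Let $x(t)$ have period $3\tau$ but not $\tau$. Suppose that $M=D\Phi_{t_0}^{3\tau}(x(t_0))$ does not have the eigenvalue 1. Locally $\Gamma$ is the graph of $x(t_0)$, and $DG=(M-I)\,[\,I,\,-\dot x\,]$. Hence $q=0$ and
\begin{equation}
\frac{d\vol}{J}=\frac{dt_0}{|\det(I-M)|}.
\label{graph}
\end{equation}
Summing over the neighborhoods of the three points $x(t_0+j\tau)$, we obtain under condition (\ref{NA})
\begin{equation}
\lim_{h\to0}\int_0^\tau{\sum_i}'S_i\,dt_0=\frac1{|\det(I-M)|}\int_0^{3\tau}m^S\,dt .
\label{per}
\end{equation}
In particular, the averages of $\sum'R_i$ and $\sum'W_i$ over the phase of the forcing tend to $3/|\det(I-M)|$. For a planar incompressible flow, $m^C$ is 2 plus the sum of the absolute values of the entries of $D_1$.

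The average over $t_0$ cannot in general be omitted. At fixed $t_0$ the sum $\sum'N_i$ is an integer, whereas the value suggested by Eq.~(\ref{per}) need not be.

\subsection{Steady flows in three or more dimensions}
\label{sec:steady}

Let $\gamma$ be a periodic orbit with minimal period $T$ and linearized Poincar\'e map $M$. Suppose that $r$ is not divisible by 3, that
\[
\Delta_r=|\det(I-M^r)|\ne0,
\]
and that Eq.~(\ref{NA}) holds for $\tau=rT/3$. The last condition is the same for all such $r$.

\emph{Area of a peak.} Take $F_j=\phi^\tau$ and $\lambda=\tau$. Split $\R^d$ into the direction of $v$ and its orthogonal complement. On the normal space to $\gamma\times\{rT/3\}$, with coordinates $\tau$ and $v^\perp$, the matrix $DG$ is block triangular. Its diagonal blocks are $3|v|$ and $M^r-I$. So locally $\Gamma=\gamma\times\{rT/3\}$, with $q=0$ and $J=3|v|\Delta_r$. Integrating over a small fixed window around $rT/3$, we get
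\begin{equation}
\lim_{h\to0}\int{\sum_i}'C_i\,d\tau=\frac1{3\Delta_r}\int_0^T\!\kappa(D_1)\,|\det D_2|\,dt,
\label{areaC}
\end{equation}
where $D_j=D\phi^{rT/3}(x(t+jrT/3))$, and
\begin{equation}
\lim_{h\to0}\int{\sum_i}'R_i\,d\tau=\lim_{h\to0}\int{\sum_i}'W_i\,d\tau=\frac{T}{3\Delta_r}.
\label{areaR}
\end{equation}

\emph{Shape of a peak.} Take $\ell=0$ and $\tau=(rT+hs)/3$ with $s$ fixed. Now $\Gamma=\gamma$, $q=1$ and $g=sv$. Let $\xi(t)$ be the periodic solution of $\dot\xi=-(Dv)^T\xi$ with $\xi\cdot v=1$, known as the phase response of the orbit. Then $\xi_j=\xi(t+jrT/3)$.

The map $DG:v^\perp\to\xi^\perp$, followed by orthogonal projection to $v^\perp$, is $M^r-I$. That projection has Jacobian $1/(|\xi||v|)$. So $J=|\xi||v|\Delta_r$, and Eqs.~(\ref{main}) and (\ref{slice}) give
\begin{equation}
\lim_{h\to0}h\,{\sum_i}'S_i=\frac1{\Delta_r}\int_0^T\Lambda^S_t(s)\,dt .
\label{shape}
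\end{equation}
Each peak is thus symmetric about $rT/3$ to leading order, with height of order $1/h$ and width of order $h$. By Eq.~(\ref{spline}), the limiting profile for $W$ has variance $\frac1{2T}\int_0^T|\xi|^2dt$ in $s$. This is the counterpart, for a grid, of the broadening by phase diffusion in Ref.~\onlinecite{gaspard}.

\emph{Floquet multipliers.} Let $d=3$ and $\Delta_4\ne0$, and write $\theta=\mathrm{tr}\,M$ and $\delta=\det M>0$. Then $\Delta_1=|1-\theta+\delta|$, $\Delta_2/\Delta_1=|1+\theta+\delta|$ and $\Delta_4/\Delta_2=(1-\delta)^2+\theta^2$. Therefore
\begin{align}
4\delta&=\tfrac12\big[\Delta_1^2+(\Delta_2/\Delta_1)^2\big]-\Delta_4/\Delta_2,\nonumber\\
4\theta\,(1+\delta)&=(\Delta_2/\Delta_1)^2-\Delta_1^2 .
\label{floquet}
\end{align}
By Eq.~(\ref{areaR}), the limiting areas of the peaks of $R$ at $T/3$, $2T/3$ and $4T/3$ determine both multipliers, although $R$ uses no link weights. The same identities apply to planar periodic flows, with integration times $\tau$, $2\tau$ and $4\tau$.

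\emph{The Lorenz system.} Consider
\[
\dot x=\sigma(y-x),\quad \dot y=\mathrm{Ra}\,x-y-xz,\quad \dot z=xy-bz,
\]
with $\sigma,b>0$. The hypothesis of Proposition \ref{generic}(ii) can be checked for all its orbits at once.

\begin{proposition}
No solution of period $3\tau$, other than an equilibrium, has a constant centroid.
\end{proposition}

\begin{proof}
Suppose the centroid $(x_c,y_c,z_c)$ is constant. Write $x(t+j\tau)=x_c+\re(X(t)\varpi^j)$, and define $Y$ and $Z$ likewise. We use
\[
2\,\re(X\varpi^j)\,\re(Y\varpi^j)=\re(X\bar Y)+\re(\bar X\bar Y\varpi^j).
\]
Averaging the equations over $j$ shows that $y_c=x_c$, and that $\re(X\bar Y)$ and $\re(X\bar Z)$ are constant. The remaining equations are
\begin{align*}
\dot X&=\sigma(Y-X),\\
\dot Y&=(\mathrm{Ra}-z_c)X-Y-x_cZ-\tfrac12\bar X\bar Z,\\
\dot Z&=-bZ+x_c(X+Y)+\tfrac12\bar X\bar Y .
\end{align*}
The first gives $\frac{d}{dt}|X|^2=2\sigma(\re(X\bar Y)-|X|^2)$. By periodicity, $|X|^2$ equals the constant $\re(X\bar Y)$. If $X=0$, then $Y=0$ and $Z=0$, an equilibrium. Otherwise we can write
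\[
X=2ae^{i\varphi/3},\quad Y=(1+iu)X,\quad Z=(\alpha+i\beta)X,
\]
with real constants $a>0$ and $\alpha$, and real functions $\varphi,u,\beta$. Here $\dot\varphi=3\sigma u$, and $u\not\equiv0$ because $X(t+\tau)=\varpi X(t)$.

Divide the last two equations by $X$. Their real parts, and the imaginary part of the equation for $Y$, give
\begin{gather}
\sigma u^2+K_1-a\alpha\cos\varphi+a\beta\sin\varphi=0,\label{L1}\\
\sigma u\beta+K_2+a\cos\varphi-au\sin\varphi=0,\label{L2}\\
\dot u=-(\sigma+1)u-x_c\beta+a(\alpha\sin\varphi+\beta\cos\varphi),\label{L3}
\end{gather}
with constants $K_1,K_2$. Eliminating $\beta$ from Eqs.~(\ref{L1}) and (\ref{L2}),
\begin{multline}
\sigma^2u^3+(\sigma K_1-\sigma a\alpha\cos\varphi+a^2\sin^2\varphi)\,u\\
=a\sin\varphi\,(K_2+a\cos\varphi).
\label{cubic}
\end{multline}
On an interval where $u\ne0$, it follows that $u$ is an algebraic function of $w=e^{i\varphi}$. Equation (\ref{L3}), with $\dot u=3i\sigma uw\,du/dw$ and $\beta$ given by Eq.~(\ref{L2}), then holds on all its branches.

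As $w\to\infty$, the roots of Eq.~(\ref{cubic}) are $u\sim\pm aw/(2\sigma)$ and $u\to i$, each meromorphic at infinity. On the first two, $\beta\sim aw/(2i\sigma)$. The left side of Eq.~(\ref{L3}) is then asymptotic to $3ia^2w^2/(4\sigma)$, and the right side to $-ia^2w^2/(4\sigma)$. These roots are excluded.

So $u$ has a single branch and is rational in $w$. By Eq.~(\ref{cubic}) its poles can only be at $0$ and $\infty$, so it is a Laurent polynomial. It is real on an arc of the unit circle, so the coefficients of $w^l$ and $w^{-l}$ are conjugate. Being bounded at infinity, it is a real constant. This contradicts $u\to i$.
\end{proof}

There are countably many hyperbolic periodic orbits. Hence, for almost every shape of parallelepiped boxes, Eqs.~(\ref{areaC})--(\ref{floquet}) hold for all of them simultaneously, in coordinates that make the boxes cubes. At the classical parameters this covers every periodic orbit in the attractor, since the hyperbolic structure established by Tucker\cite{tucker} makes these orbits hyperbolic. We have not checked Eq.~(\ref{NA}) for cubes aligned with the original axes.

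\subsection{Aperiodic flows}

For an arbitrary time dependence, take $\lambda=t_0$ and $F_j=\Phi^\tau_{t_0+j\tau}$. Then $C_i$ is a temporal clustering coefficient of the kind suggested in Ref.~\onlinecite{source}. The set $\Gamma$ consists of the fluid particles that return exactly to their starting point after a time $3\tau$.

Assume (H2), (H3), and that $I-D\Phi^{3\tau}_{t_0}$ is invertible on $\Gamma$. Equation (\ref{graph}) applies again, and gives
\begin{multline}
\lim_{h\to0}\int\sum_if(c_i,t_0)\,S_i\,dt_0\\
=\int\sum_{x=\Phi_{t_0}^{3\tau}(x)}\frac{f(x,t_0)\,m^S(x,t_0)}{|\det(I-D\Phi^{3\tau}_{t_0}(x))|}\,dt_0 .
\label{aper}
\end{multline}
The flow need not vary slowly. Taking instead $F_j=\Phi^\tau_{t_0}$ for all $j$ gives the ordinary clustering coefficient. Under the corresponding hypotheses it obeys Eq.~(\ref{aper}) with $(\Phi^\tau_{t_0})^3$ in place of $\Phi^{3\tau}_{t_0}$. The ordinary coefficient thus weighs the period-three points of a frozen map, and the temporal one weighs true returns.

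\section{Further extensions}
\label{sec:ext}

The repetitions with $r$ divisible by 3 can be recovered by using unequal times. For a steady flow take $\lambda=t>0$ and $F_j=\phi^{\alpha_jt}$, with irrational $\alpha_j>0$ that sum to 1. The three points are then distinct for every orbit and every $r$, so (H2) holds. Suppose that all $\Delta_r$ are nonzero, and that $f$ is supported away from the equilibria and from $t=0$. The computation of Sect.~\ref{sec:steady} gives $J=|v|\Delta_r$. For almost every grid of Proposition \ref{generic}(i), we obtain
\[
\int\sum_if(c_i,t)\,R_i\,dt\to\sum_\gamma\sum_{r\ge1}\frac1{\Delta_r}\int_0^Tf(x(u),rT)\,du .
\]
The right side is the full periodic orbit sum of Guillemin's formula,\cite{guillemin} obtained here from three unweighted graphs.

The proof of Theorem \ref{thm} is unchanged for cycles of any length $L\ge3$, with $L$ points in (H2) and (H3). For the number of cyclic $L$-gons through a node, the factor $m^N$ becomes $\prod_{j<L}\kappa(D_j)$. For $R$ and $W$ the factor is still 1.

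In practice $\mP$ is estimated from particles placed independently and uniformly in each box. The three vertices of a contributing triangle are distinct, so its three estimated weights are independent and unbiased. Equation (\ref{main}) therefore holds for the expectation of the estimated $W$, with any number of particles per box. For $C$, $N$ and $R$ the theorem concerns the exact adjacency matrix.

\section{Conclusions}
\label{sec:concl}

The association between clustering and periodic orbits found in Ref.~\onlinecite{source} is the qualitative part of an asymptotic identity. When the periodic orbit is isolated, the cyclic clustering coefficient weights it by the inverse of its stability determinant, multiplied by the explicit factor $\kappa(D_1)|\det D_2|$. Dividing each link by the out-degree of its source removes that factor and leaves the weights of classical periodic orbit theory. The clustering spectrum then has a computable line shape, and in three dimensions it determines Floquet multipliers.

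These results are limits as $h\to0$ for bounded integration times. We have given no rate of convergence, and long or very unstable orbits may require very small boxes. A rate would need a quantitative form of (H3), which remains to be found.

\end{document}
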